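\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mb}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\T}{\top}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Complete Dictionary Recovery from $O(n+\theta^{-1}\log n+\theta^2n^2)$ Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact recovery of an invertible matrix $\mb A_0\in\R^{n\times n}$ from $\mb Y=\mb A_0\mb X_0$, where $\mb X_0\in\R^{n\times p}$ is Bernoulli-Gaussian with rate $\theta$. Sun, Qu, and Wright gave a polynomial-time algorithm for $\theta<1/3$ when $p$ exceeds a large polynomial in $n$, $1/\theta$, and the condition number of $\mb A_0$. We give one that needs only $p\ge C(n+\theta^{-1}\log n+\theta^2n^2)$, for every $\theta$ bounded away from one and every invertible $\mb A_0$. In particular, $O(n)$ samples suffice for $n^{-1}\log n\le\theta\le n^{-1/2}$, and subquadratically many suffice whenever $1/n\le\theta=o(1)$.

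The first two terms are necessary for any method. We show that the third is necessary, up to logarithmic factors, for polynomials of polylogarithmic degree to estimate a basic statistic of $\mb X_0$. This lower bound holds in the Bernoulli-Gaussian model itself, with all $n$ rows sparse.
\end{abstract}

\section{Introduction}
How many sparse combinations of $n$ unknown vectors must one observe before the vectors can be computed? This is the sample complexity question for \emph{complete dictionary recovery}. The data are $\mb Y=\mb A_0\mb X_0$, with $\mb A_0$ square and invertible. The coefficients follow the Bernoulli-Gaussian model $\mathrm{BG}(\theta)$: the entries of $\mb X_0\in\R^{n\times p}$ are independent, each being standard normal with probability $\theta$ and zero otherwise. To \emph{recover} the dictionary is to find $\mb A_0$ and $\mb X_0$ exactly, up to permutation and scaling of the columns of $\mb A_0$.

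\subsection{Statistical and Algorithmic Challenges}\label{sec:challenge}
Two obstructions apply to every method. If $p<n$, then $\mb X_0$ has a left null vector and $\mb Y$ does not determine $\mb A_0$. If $\theta\le1/2$ and $\theta p\le\frac14\log n$, then some row of $\mb X_0$ vanishes with probability at least $1-\exp(-ne^{-2\theta p})\ge1-e^{-\sqrt n}$, and the corresponding atom is never seen. Hence $p\gtrsim n+\theta^{-1}\log n$ is necessary.

Efficient algorithms have come in two kinds. Linear programming works with $O(n\log n)$ samples, but only for $\theta\lesssim n^{-1/2}$~\cite{SWW,Ada,BN}. Nonconvex and tensor methods reach constant $\theta$, but their guarantees ask for order $n^2$ samples or more~\cite{SQW1,BJS,SS,AY}. Must the sample size jump from nearly linear to quadratic when $\theta$ crosses $n^{-1/2}$?

\subsection{Dictionary Recovery and Our Results}
There is no such jump. The cost of efficiency is the square of the number of nonzeros per column.

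\begin{theorem}[Informal version of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
For $\theta$ bounded away from $1$, a polynomial-time algorithm recovers every invertible $\mb A_0$ with high probability once
\begin{equation}\label{eq:rate}
p\ \ge\ C\left(n+\frac{\log n}{\theta}+\theta^2n^2\right).
\end{equation}
When $\theta^2n$ and $\theta^2n^2/p$ both exceed a suitable power of $\log n$, no polynomial in $\mb Y$ of degree $O(\log n)$ can estimate the overlap between the squared entries of two coefficient vectors.
\end{theorem}

This improves the recovery theorem of Sun, Qu, and Wright~\cite[Theorem I.1]{SQW1} in the sample size and in the range of $\theta$, and removes the condition number. For $\theta\le n^{-1/2}$, the rate~\eqref{eq:rate} is optimal up to a constant among all methods. For $\theta=n^{-a}$ with $0<a<1/2$, it equals $n^{2-2a}$, a polynomial gain over $n^2$. For constant $\theta$, it matches the order obtained for approximate recovery in~\cite{AY}.

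\subsection{Main Ingredients}
\subsubsection{\textbf{Rounding a hint}}
Following~\cite{SWW}, we find the rows of $\mb X_0$ by solving
\begin{equation}\label{eq:LP}
\text{minimize }\ \|\mb q^\T\mb Y\|_1\quad\text{subject to }\ \ip{\mb h}{\mb q}=1
\end{equation}
for many \emph{hints} $\mb h=\mb A_0\mb r$. With $O(n+\theta^{-1}\log n)$ samples, this program returns row $i$ whenever $r_i$ dominates the rest of $\mb r$ in the norm $\|\cdot\|_\infty+\sqrt\theta\|\cdot\|$. For $\theta^2n\le\log n$, sums of random sets of samples supply such hints.

\subsubsection{\textbf{A kernel of squared inner products}}
For larger $\theta$, the hints must be learned. After whitening and centering, the squared inner product of samples $k$ and $l$ contains the term $\sum_i(x_{ik}^2-\theta)(x_{il}^2-\theta)/\theta^2$. This is a rank-$n$ signal of strength about $p/\theta$. With the diagonal deleted, the noise has norm about $n\sqrt p$. So once $p\gtrsim\theta^2n^2$, the leading eigenvectors yield $n$ quadratic features that approximate an unknown rotation of the squared coefficients.

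To undo the rotation, we evaluate the features on a few samples that have a large entry in row $i$. The result defines weights for a covariance matrix whose leading eigenvector is close to atom $i$.

\subsubsection{\textbf{An expansion in mean parameters}}
For the lower bound, we use that $\mb X_0^\T\mb X_0$ is a sum of $n$ independent matrices, one for each row. We tilt the law of one row exponentially and expand the target statistic in the mean parameters of the tilt. The coefficients are indexed by multigraphs on the samples. They vanish unless each auxiliary vertex has degree at least four, and this fact produces the threshold $\theta^2n^2$.

\subsection{Prior Work and Connections}
\paragraph{Complete dictionaries}
Spielman, Wang, and Wright~\cite{SWW} introduced the linear programming approach. Its sample bound was reduced to $O(n\log n)$ by Adamczak~\cite{Ada} and B{\l}asiok and Nelson~\cite{BN}. Our rounding proof uses symmetrization and contraction as in~\cite{Ada}, with a norm adapted to $\theta$. Rounding an approximate solution by a linear program also appears in~\cite{BKS,SQW2}.

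At linear sparsity, the landscape analysis of~\cite{SQW1} needs about $n^{5.5}$ samples even for orthogonal $\mb A_0$. Bai, Jiang, and Sun~\cite{BJS} need $\theta^{-2}n^4\log^3n$. Schramm and Steurer~\cite{SS} approximately recover most atoms from $\widetilde O(n^3)$ samples, in a model that allows dependence. The finite-sample results for $\ell^4$ and $\ell^3$ maximization~\cite{Zhai,Shen} concern the global maximizers of nonconvex problems.

\paragraph{Independent component analysis}
The closest result at constant $\theta$ is due to Auddy and Yuan~\cite{AY}. They estimate the mixing matrix efficiently from order $n^2$ samples when the standardized sources have bounded moments, and give a low-degree lower bound for that class of sources. Here the kurtosis is $3/\theta$, and we exploit its growth.

Vempala and Xiao~\cite{VX} state a nearly linear sample bound for approximate recovery by Fourier reweighting. Their estimator is not a low-degree polynomial, so neither~\cite{AY} nor Theorem~\ref{thm:lower} formally excludes it, although both point the other way. As we understand the method, it divides by a characteristic function that is superpolynomially small in the present model. We have not verified that bound and leave it out of our comparisons.

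\paragraph{Sparse vectors in a subspace}
For \emph{one} sparse vector planted among Gaussian ones, Mao and Wein~\cite{MW}, building on~\cite{HSSS}, found the spectral and low-degree threshold $p\approx\theta^2n^2$ up to logarithms. Their covariance matrix weighted by squared norms has a scalar expectation when all rows are sparse. Their lower bound relies on the other rows being Gaussian. Weighting a covariance by squared inner products with a probe sample is an idea of Novikov and White~\cite{NW}. We use a learned kernel in place of the raw one. Our truncation of that covariance is in the spirit of~\cite{Min}.

\paragraph{Low-degree estimation}
We use the framework of Schramm and Wein~\cite{SW}. Bounding the second moment through an orthogonal family in the hidden variables follows Sohn and Wein~\cite{SoW}. The change to mean parameters resembles the expansions of~\cite{GY} in statistical physics.

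\subsection{Notation}
The columns, rows, and entries of $\mb X_0$ are $\mb x_k$, $\mb x^i$, and $x_{ik}$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and spaces of matrices carry the Frobenius inner product. For a square matrix $\mb M$, we write $\mb M^d$ for its diagonal part, $\mb M^o=\mb M-\mb M^d$, and $\diag\mb M$ for the vector of diagonal entries. The transpose $\T$ never conjugates, $\circ$ is the entrywise product, and $\mb P_I$ projects onto the coordinates in $I$. We put
\[
\|\mb r\|_\theta\doteq\|\mb r\|_\infty+\sqrt\theta\,\|\mb r\|.
\]
The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. In the upper bound, $n$ is large in terms of all fixed parameters. An event holds \emph{w.h.p.} if its failure probability is at most $n^{-K}$, where the absolute constant $K$ can be made as large as needed by enlarging the other constants. All union bounds over such events have size at most $n^{10}$.

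\section{Recovery and Its Limits}
\subsection{Main Theorems}
\begin{theorem}[Exact recovery]\label{thm:upper}
For every $\eta\in(0,1)$ there are constants $C,n_0$ and a randomized algorithm with the following property. Let $n\ge n_0$, $\theta\in(0,1-\eta]$, and let $\mb A_0$ be invertible. If $p$ satisfies~\eqref{eq:rate}, then on input $(\mb Y,\theta)$ the algorithm recovers $\mb A_0$ and $\mb X_0$ with probability at least $1-n^{-10}$. It uses at most $p^C$ real arithmetic operations, eigendecompositions, and linear programs of polynomial size. If $\theta^2n\le\log n$, the term $\theta^2n^2$ in~\eqref{eq:rate} can be omitted.
\end{theorem}

For the lower bound, take $\mb A_0$ uniformly random in the orthogonal group, independent of $\mb X_0$, and consider
\[
\tau\doteq\sum_{i=1}^n(x_{i1}^2-\theta)(x_{i2}^2-\theta).
\]
The atoms have unit norm, so recovering the dictionary determines $\tau$ exactly.

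\begin{theorem}[Low-degree barrier]\label{thm:lower}
There is an absolute constant $C$ such that the following holds for $\theta\in(0,1)$ and $D\ge2$. If $\theta^2n\ge D^C$ and $2\le p\le\theta^2n^2/D^C$, then every polynomial $f$ of degree at most $D$ satisfies
\[
\big(\E[f(\mb Y)\tau]\big)^2\le\frac{D^C}{\theta^2n}\,\E[f(\mb Y)^2]\,\E[\tau^2].
\]
\end{theorem}
Since $\E\tau=0$, the mean squared error of any such $f$ is at least $1-D^C/(\theta^2n)$ times that of the estimator $0$.

\subsection{Useful Technical Lemmas and the Sparse Regime}\label{sec:round}
Write $p_1\doteq n+\theta^{-1}\log n$. In this subsection $\theta\le1-\eta$ and $p\ge C_\eta p_1$, with $C_\eta$ sufficiently large. Call $\mb A_0\mb r$ a \emph{good hint for $i$} if $r_i\ne0$ and $\|\mb r-r_i\mb e_i\|_\theta\le\eta|r_i|/64$.

\begin{lemma}[Rounding]\label{lem:round}
W.h.p., for every $i$ and every good hint for $i$, the program~\eqref{eq:LP} has a unique solution $\mb q$, and $\mb A_0^\T\mb q$ is a nonzero multiple of $\mb e_i$.
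\end{lemma}

\begin{lemma}[Selection]\label{lem:select}
W.h.p., a nonzero $\mb v$ satisfies $\|\mb v^\T\mb X_0\|_0\le(1+\eta/3)\theta p$ if and only if it has exactly one nonzero entry.
\end{lemma}

Both lemmas are uniform, so the hints may depend on the data. It remains to produce a polynomial list that contains a good hint for each $i$.

\begin{proposition}[Random hints]\label{prop:sparse}
Let $\theta^2n\le\log n$ and $p=\lceil C_\eta p_1\rceil$, and put $t=\theta p/\log n$. Draw $n^{6K_0+2}$ independent sets $\mc T\subset[p]$, each containing every index independently with probability $t^{-3}$. For a suitable integer $K_0=K_0(\eta)$ and large $C_\eta$, w.h.p.\ the sums $\sum_{k\in\mc T}\mb y_k$ include a good hint for every $i$.
\end{proposition}

\subsection{Extending Beyond the Square-Root Barrier}\label{sec:spectral}
Now let $\theta^2n>\log n$. Fix a large integer $m$ and then a small $\eps>0$, both depending only on $\eta$. Set
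\[
N\doteq\lceil\theta^2n^2/\eps^2\rceil,\qquad\sigma^2\doteq3/\theta-1,\qquad\delta\doteq\eps^{1/8}/\eta.
\]
Split $7N$ samples into a matrix $\mb Y_0$ with $N$ columns and three batches of $N$ pairs $(\mb y,\mb y')$, used for training, probing, and testing.

\begin{enumerate}
\item \textbf{Whiten.} Put $\mb\Phi=(\mb Y_0\mb Y_0^\T/N)^{-1/2}$ and $\ol{\mb y}=\mb\Phi\mb y$. To each pair attach $\ol{\mb Z}=(\ol{\mb y}\,\ol{\mb y}^\T-\ol{\mb y}'\ol{\mb y}'^\T)/\sqrt2$.
\item \textbf{Train.} Form the matrix $(\ip{\ol{\mb Z}_k}{\ol{\mb Z}_l})_{k,l}$ of the training pairs and set its diagonal to zero. Let $\mb V\in\R^{N\times n}$ hold orthonormal eigenvectors for its $n$ largest eigenvalues. Put $\ol{\mb B}_j=(\sigma\sqrt N)^{-1}\sum_lV_{lj}\ol{\mb Z}_l$.
\item \textbf{Probe.} For each set $\mc T$ of $m$ probing pairs, put $c_j=\sqrt2\sum_{k\in\mc T}\ip{\ol{\mb B}_j}{\ol{\mb Z}_k}$ and $\ol{\mb B}=\sum_jc_j\ol{\mb B}_j$.
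\item \textbf{Test.} For each testing pair put $\ol{\mb\zeta}=(\ol{\mb y}+\mathrm i\ol{\mb y}')/\sqrt2$ and $w=\ol{\mb\zeta}^\T\ol{\mb B}\,\ol{\mb\zeta}$. Compute a top eigenvector $\mb u$ of
\[
\mb M=\frac1N\sum_k\mathrm{Re}\big(w_k\ol{\mb\zeta}_k\ol{\mb\zeta}_k^\T\big)\,\ind\{|w_k|\|\ol{\mb\zeta}_k\|^2\le n^2/\eps\},
\]
and output the hint $\mb\Phi^{-1}\mb u$.
\end{enumerate}
The complex combination in Step 4 cancels the Gaussian part of the fourth moment exactly, even though the whitening is imperfect.

We analyze these steps in the hidden coordinates $\mb s=\mb x/\sqrt\theta$. We have $\ol{\mb y}=\mb W\mb s$ with $\mb W=\sqrt\theta\,\mb\Phi\mb A_0$. The matrix $\mb G\doteq\mb W^\T\mb W$ is the inverse of the empirical covariance of the $\mb s$ in the first batch, so it does not involve $\mb A_0$. By Lemma~\ref{lem:basic}(b) below, $\|\mb G-\mb I\|\lesssim\eps$ w.h.p. We condition on such a $\mb G$ from now on.

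For the training pairs, put $\mb Z_l=(\mb s_l\mb s_l^\T-\mb s_l'\mb s_l'^\T)/\sqrt2$ and $\mc Z\mb\alpha=\sum_l\alpha_l\mb Z_l$. Let $\mb Q\in\R^{n\times N}$ have columns $\sigma^{-1}\diag\mb Z_l$. Its entries are independent, with mean zero and variance one. For symmetric $\mb H$, define
\[
\mb K_{\mb H}\doteq\big(\ip{\mb Z_k}{\mb H\mb Z_l\mb H}\big)_{k,l}.
\]
Step 2 diagonalizes $\mb K_{\mb G}^o$.

\begin{proposition}[Kernel]\label{prop:kernel}
For fixed symmetric $\mb H$ with $\|\mb H\|\le4$, w.h.p.
\[
\|\mc Z\|^2\lesssim n^2+N/\theta,\qquad
\big\|\mb K_{\mb H}^o-\sigma^2\mb Q^\T(\mb H\circ\mb H)\mb Q\big\|\lesssim(\eps+\sqrt\theta)N/\theta.
\]
\end{proposition}

For $\mb a\in\R^n$, define
\[
\mc B(\mb a)\doteq\mb W^\T\Big(\sum_ja_j\ol{\mb B}_j\Big)\mb W=\frac{\mb G(\mc Z\mb V\mb a)\mb G}{\sigma\sqrt N},\qquad\mb L\mb a\doteq\diag\mc B(\mb a).
\]

\begin{proposition}[Features]\label{prop:feat}
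Fix $\Omega\subset[n]$ with $|\Omega|\le2\theta n$. W.h.p., for all $\mb a\in\R^n$ and $i\in[n]$:
\begin{enumerate}
\item[(a)] $\|\mb L\mb L^\T-\mb I\|\lesssim\delta$;
\item[(b)] $\|\mc B(\mb a)\|_F^2\lesssim\|\mb a\|^2/\theta$;
\item[(c)] $\|\mc B(\mb a)\mb e_i\|^2\lesssim\|\mb a\|^2\log n$, and $\sum_j\|\mc B(\mb e_j)\mb e_i\|^2\lesssim\theta n$;
\item[(d)] $\|\mb P_\Omega\mc B(\mb a)\mb P_\Omega\|_F\lesssim\|\mb a\|$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Probes]\label{prop:probe}
W.h.p., for each $i$ there are a set $\mc T$ in Step 3 and a number $\Lambda\in[\frac14,1]\cdot m\theta^{-1}\log n$ such that
\[
\|\mb L\mb c-\Lambda\mb e_i\|_\infty\lesssim(\delta+m^{-1/2})\Lambda,\qquad\|\mb c\|^2\lesssim m^2n(\theta^{-1}+\log n).
\]
The choice of $\mc T$ does not depend on the testing batch.
\end{proposition}

\begin{proposition}[Spectral hints]\label{prop:dense}
W.h.p., for each $i$ the set $\mc T$ of Proposition~\ref{prop:probe} produces a good hint for $i$ in Step 4.
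\end{proposition}

\subsection{The Expansion Behind the Lower Bound}\label{sec:expansion}
Here $\mb x\in\R^p$ denotes one \emph{row} of $\mb X_0$. For each edge or loop $e$ on the vertex set $[p]$, define
\[
\xi_{ab}=x_ax_b\quad(a\ne b),\qquad\xi_{aa}=x_a^2-\theta.
\]
These variables are centered and orthogonal. Their variances are $\omega_{ab}=\theta^2$ and $\omega_{aa}=\theta(3-\theta)$. Define formal power series in $\mb t=(t_e)$ by
\[
\E_{\mb t}[\psi]\doteq\frac{\E[\psi e^{\ip{\mb t}{\mb\xi}}]}{\E e^{\ip{\mb t}{\mb\xi}}},\qquad\nu_e(\mb t)\doteq\frac{\E_{\mb t}[\xi_e]}{\omega_e},\qquad\Psi(\mb t)\doteq\E_{\mb t}[\xi_{11}\xi_{22}].
\]
Since $\nu_e=t_e+O(\|\mb t\|^2)$, the $\nu_e$ are formal coordinates. Hence $\Psi=\sum_\Gamma c_\Gamma\mb\nu^\Gamma$ in a unique way, where the multi-index $\Gamma$ is viewed as a multigraph. A loop contributes two to the degree of its vertex, and isolated vertices are not counted.

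\begin{lemma}[Coefficients]\label{lem:coef}
If $c_\Gamma\ne0$, then vertices $1$ and $2$ have degree at least two, and all other vertices of $\Gamma$ have degree at least four. If $\Gamma$ has $r$ edges and $v$ vertices, then $|c_\Gamma|\le(Cr)^{Cr}\theta^v$ for an absolute constant $C$.
\end{lemma}

\section{Discussion}
Theorem~\ref{thm:upper} and Section~\ref{sec:challenge} settle the sample complexity of efficient recovery, up to constants, for $\theta\le\sqrt{\log n/n}$. Above that range, our evidence for optimality is Theorem~\ref{thm:lower}, which loses logarithmic factors and covers only polynomial estimators. It is not a proof of hardness for all efficient algorithms. Low-degree predictions can fail in the presence of exact algebraic structure~\cite{ZSWB,JV}, and it is open whether the exact zeros of $\mb X_0$ can be used to go polynomially below $\theta^2n^2$.

The exponent of the running time depends on $\eta$ and is large, because we enumerate hints. We have not optimized the dependence on $\eta$. Our algorithm also does not minimize the spherical objective of~\cite{SQW1}, and we make no claim about that landscape at the sample size~\eqref{eq:rate}.

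\section{Proofs of Technical Results}
Standard tools are collected in the appendix.

\subsection{Proofs for Section~\ref{sec:round}}
\begin{proof}[Proof of Lemma~\ref{lem:round}]
For a $\mathrm{BG}(\theta)$ vector $\mb x$ with support $\Omega$, put $\mu(\mb w)=\E|\ip{\mb w}{\mb x}|=\sqrt{2/\pi}\,\E\|\mb P_\Omega\mb w\|$. We first record three estimates.

\emph{A duality bound.} Let $u=\|\mb r\|_\infty^2+2\theta\|\mb r\|^2$. Given $j\in\Omega$, Markov's inequality shows that $\|\mb P_\Omega\mb r\|^2\le u$ with probability at least $1/2$. Therefore
\[
\frac\theta2\sum_j|r_jw_j|\le\E\Big[\ind\{\|\mb P_\Omega\mb r\|^2\le u\}\sum_{j\in\Omega}|r_jw_j|\Big]\le\sqrt u\,\E\|\mb P_\Omega\mb w\|,
\]
which gives
\begin{equation}\label{eq:dual}
|\ip{\mb r}{\mb w}|\le4\theta^{-1}\|\mb r\|_\theta\,\mu(\mb w).
\end{equation}

\emph{Sums of columns.} Let $\mb z$ be a sum of at most $p$ independent $\mathrm{BG}(\theta)$ vectors of dimension at most $n$. Given their supports, its coordinates are independent Gaussians. The largest variance is $O(\theta p)$, both w.h.p.\ and in expectation. Hence, in both senses,
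\begin{equation}\label{eq:sum}
\theta^{-1}\|\mb z\|_\theta\lesssim\theta^{-1}\sqrt{\theta p}\,\big(\sqrt{\log n}+\sqrt{\theta n}\big)\lesssim\sqrt{pp_1}.
\end{equation}

\emph{A uniform lower bound.} Take $p'\in[\eta p/2,p]$ independent such vectors. Suppose $\mu(\mb w)=1$. Jensen's inequality gives $1\ge\sqrt{2/\pi}\,\theta\|\mb w\|$, so $\E\ip{\mb w}{\mb x}^2\le\pi/(2\theta)$. The function $f_{\mb w}=\min\{|\ip{\mb w}{\mb x}|,1/\theta\}$ satisfies $f_{\mb w}\ge|\ip{\mb w}{\mb x}|-\theta\ip{\mb w}{\mb x}^2/4$. Its mean therefore lies in $[0.6,1]$, and its variance is at most $1/\theta$.

By symmetrization, contraction, \eqref{eq:dual}, and~\eqref{eq:sum},
\[
\E\sup_{\mu(\mb w)=1}\Big|\sum_k\big(f_{\mb w}(\mb x_k)-\E f_{\mb w}\big)\Big|\lesssim\sqrt{pp_1}.
\]
Talagrand's inequality gives the same bound w.h.p. For large $C_\eta$ we conclude that, w.h.p.,
\begin{equation}\label{eq:lowerl1}
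\sum_{k\le p'}|\ip{\mb w}{\mb x_k}|\ge p'\mu(\mb w)/2\quad\text{for all }\mb w.
\end{equation}

Now fix $i$ and condition on row $i$, with support $S$. W.h.p.\ $\|\mb x^i\|_1\le2\theta p$ and $|S^c|\ge\eta p/2$. Scale $\mb r$ so that $r_i=1$. In the variable $\mb v=\mb A_0^\T\mb q$, feasible points have the form $\mb v=\mb w+(1-\ip{\mb r}{\mb w})\mb e_i$ with $w_i=0$. Let $\mb z$ be $\sum_{k\in S}\sign(x_{ik})\mb x_k$ with coordinate $i$ deleted. By \eqref{eq:dual}--\eqref{eq:lowerl1},
\begin{align*}
\|\mb v^\T\mb X_0\|_1-\|\mb x^i\|_1
&\ge-\ip{\mb r}{\mb w}\|\mb x^i\|_1+\ip{\mb z}{\mb w}+\sum_{k\notin S}|\ip{\mb w}{\mb x_k}|\\
&\ge\mu(\mb w)\big(-\eta p/8-O(\sqrt{pp_1})+\eta p/4\big).
\end{align*}
This is positive for every $\mb w\ne\mb0$. The events used do not depend on $\mb r$, and a union bound over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
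For $J\subset[n]$, let $\mc N(J)$ be the set of columns whose support meets $J$. Almost surely, every $\mb v$ with support $J$ satisfies
\begin{equation}\label{eq:generic}
\|\mb v^\T\mb X_0\|_0\ge|\mc N(J)|-|J|.
\end{equation}
To see this, fix the support pattern and $|J|$ columns in $\mc N(J)$. If $\mb v$ annihilates them, then one nonzero entry in each column is a smooth function of the remaining entries and of the $|J|-1$ parameters of $\mb v$ up to scale. The matrices for which this occurs form a null set.

By Chernoff's bound, w.h.p.\ every row has at most $(1+\eta/4)\theta p$ nonzeros. Since $\theta(2-\theta)\ge(1+\eta)\theta$, w.h.p.\ every pair $J$ has $|\mc N(J)|\ge(1+3\eta/4)\theta p$. With~\eqref{eq:generic}, this handles $1\le|J|\le\eta\theta p/4$.

For $j\le\lceil1/\theta\rceil$, a set of size $j$ has $\E|\mc N(J)|\ge p\min\{\theta j,1\}/2$. The probability of falling below half of this value is at most $e^{-\theta jp/32}$, and there are at most $n^j$ such sets. By monotonicity, w.h.p.\ $|\mc N(J)|\ge p\min\{\theta|J|,1\}/4$ for all $J$. The right side of~\eqref{eq:generic} is then at least $p\min\{\theta|J|,1\}/8$. If $|J|>\eta\theta p/4$, then $|J|>16$ and $\theta<4n/(\eta p)<1/16$, so this quantity exceeds $2\theta p$.
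\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
We have $C_\eta\le t\le n$, $\theta n\le t\log n$, and $\theta\sqrt t\to0$. Put $\lambda=\sqrt{\log t}$ and $\ell=\lceil K_0\log n/\lambda^2\rceil\le2K_0\log n/\lambda^2$.

Fix $i$. A standard normal variable exceeds $\lambda$ with probability at least $t^{-3/4}$. So w.h.p.\ row $i$ has at least $\frac12t^{1/4}\log n\ge\ell$ entries above $\lambda$, and its support $S$ has size at most $2t\log n$. Choose $\ell$ of these entries. A random $\mc T$ meets $S$ in exactly the chosen set and satisfies $|\mc T\setminus S|\le2p/t^3$ with probability at least
\[
\tfrac12t^{-3\ell}(1-t^{-3})^{|S|}\ge n^{-6K_0-1}.
\]
Thus w.h.p.\ one of the drawn sets has both properties. Take the first one, and note that it is independent of the other rows.

For $\mb r=\sum_{k\in\mc T}\mb x_k$ we have $r_i\ge K_0\log n/\lambda$. The other coordinates are independent sums of $h=|\mc T|$ variables of law $\mathrm{BG}(\theta)$, where $\theta h\le\theta\ell+2t^{-2}\log n$. Hence
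\[
\E e^{\pm\lambda r_j}\le\exp(\theta h\sqrt t)\le n^3,
\]
and w.h.p.\ $|r_j|\le z$ for all $j\ne i$, where $z=O(\log n/\lambda)$. Bernstein's inequality for the variables $r_j^2\ind\{|r_j|\le z\}$ gives, w.h.p.,
\[
\theta\sum_{j\ne i}r_j^2\lesssim\theta^2nh+\theta z^2\log n\lesssim K_0\log^2n/\lambda^2.
\]
Here we used $\theta^2n\le\log n$, $\theta n\le t\log n$, and $\theta\log n\le1$. So $\|\mb r-r_i\mb e_i\|_\theta\lesssim r_i/\sqrt{K_0}$, and it suffices to take $K_0$ large.
\end{proof}

\subsection{Proofs for Section~\ref{sec:spectral}}
Throughout this subsection,
\begin{equation}\label{eq:regime}
\theta^{-2}\log n\le n,\qquad\eps^{-2}n\log n\le N\le n^3,\qquad2/\theta\le\sigma^2\le3/\theta.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\mb S=[\mb s_1,\dots,\mb s_N]$. For a fixed matrix $\mb F$ and a fixed unit vector $\mb u$, w.h.p.:
\begin{enumerate}
\item[(a)] $\|\mb F\mb s\|^2\lesssim\|\mb F\|_F^2+\theta^{-1}\|\mb F\|^2\log n$. In particular, $\|\mb s\|^2\lesssim n$ and $\ip{\mb u}{\mb s}^2\lesssim\theta^{-1}\log n$.
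\item[(b)] $\|\mb S\mb S^\T/N-\mb I\|+\|\mb Q\mb Q^\T/N-\mb I\|\lesssim\eps$, and the columns of $\mb Q$ have squared norm $O(n)$.
\item[(c)] $\|\sum_l\mb Z_l^2\|+\|\sum_l(\mb Z_l^d)^2\|\lesssim nN$.
\item[(d)] $\|(\mc Z\mb\alpha)\mb u\|+\|(\mc Z\mb\alpha)^d\mb u\|\lesssim\sqrt{\theta^{-1}N\log n}\,\|\mb\alpha\|$ for all $\mb\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given the support $\Omega$, Gaussian concentration gives $\theta\|\mb F\mb s\|^2\lesssim\|\mb F\mb P_\Omega\|_F^2+\|\mb F\|^2\log n$. Bernstein's inequality gives $\|\mb F\mb P_\Omega\|_F^2\lesssim\theta\|\mb F\|_F^2+\|\mb F\|^2\log n$.

(b) W.h.p.\ the squared entries of $\mb Q$ are $O(\theta^{-1}\log^2n)$. By Bernstein's inequality, each column has squared norm $O(n+\theta^{-1}\log^3n)=O(n)$. Now apply the matrix Bernstein inequality to the columns of $\mb S$ and of $\mb Q$, truncated at squared norm $O(n)$. By Cauchy--Schwarz, truncation changes the means negligibly. The deviation is $O(\sqrt{n\log n/N})=O(\eps)$.

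(c) Use (a) and (b), together with $\mb Z_l^2\preceq\|\mb s_l\|^2\mb s_l\mb s_l^\T+\|\mb s_l'\|^2\mb s_l'\mb s_l'^\T$ and $\sum_l(\mb Z_l^d)^2=\sigma^2(\mb Q\mb Q^\T)^d$.

(d) We have $\|\sum_l\alpha_l\ip{\mb s_l}{\mb u}\mb s_l\|\le\|\mb S\|\|\mb\alpha\|\max_l|\ip{\mb s_l}{\mb u}|$, and likewise for the $\mb s_l'$. Also $\|(\mc Z\mb\alpha)^d\|_F\le\sigma\|\mb Q\|\|\mb\alpha\|$.
\end{proof}

The next lemma is what keeps logarithms out of the term $\theta^2n^2$.

\begin{lemma}\label{lem:design}
Let $\mb U_1,\dots,\mb U_d$ be fixed symmetric $n\times n$ matrices, with $d\le N$. Let $\mb F_a=[\mb U_1\mb e_a,\dots,\mb U_d\mb e_a]$, and put
\[
\alpha=\sup_{\|\mb c\|=1}\Big\|\sum_lc_l\mb U_l\Big\|_F,\qquad\beta=\Big\|\sum_l\mb U_l^2\Big\|^{1/2},\qquad\rho=\max_a\|\mb F_a\|.
\]
Then w.h.p.\ $\big\|(\ip{\mb Z_k^o}{\mb U_l})_{k,l}\big\|\lesssim\sqrt N\alpha+\sqrt n\beta+\theta^{-1}\rho\log^3n$.
\end{lemma}
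\begin{proof}
For a uniformly random $I\subset[n]$ we have $\mb Z_k^o=4\E_I[\mb P_I\mb Z_k\mb P_{I^c}]$. By Lemma~\ref{lem:avg}, it suffices to fix $I$ and bound the matrix $\mb T$ with entries $(\mb P_I\mb s_k)^\T\mb U_l\mb u_k$, where $\mb u_k=\mb P_{I^c}\mb s_k$.

Condition on the $\mb u_k$. Then
\[
\mb T=\sum_k\sum_{a\in I}(\mb s_k)_a\,\mb e_k\mb b_{ka}^\T,\qquad\mb b_{ka}=\mb F_a^\T\mb u_k=\mb F(\mb u_k)^\T\mb e_a,
\]
where $\mb F(\mb u)=\sum_au_a\mb F_a=[\mb U_1\mb u,\dots,\mb U_d\mb u]$. The summands are independent and centered. Note that $\|\sum_a\mb F_a^\T\mb F_a\|=\alpha^2$ and $\sum_a\mb F_a\mb F_a^\T=\sum_l\mb U_l^2$. W.h.p.\ over the $\mb u_k$, the parameters of Lemma~\ref{lem:BvH} obey the following bounds.

First, $\E\mb T\mb T^\T$ is diagonal, with entries at most $\|\mb F(\mb u_k)\|_F^2\le\beta^2\|\mb u_k\|^2\lesssim n\beta^2$. Second,
\[
\E\mb T^\T\mb T\preceq\sum_a\mb F_a^\T\Big(\sum_k\mb u_k\mb u_k^\T\Big)\mb F_a,
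\]
which has norm $O(N\alpha^2)$. Third, $v^2\le\max_k\|\mb F(\mb u_k)\|^2\lesssim\theta^{-1}(\alpha^2+\beta^2)\log n$. This is the Gaussian series bound, applied given the support of $\mb u_k$.

Finally, truncate each $(\mb s_k)_a$ symmetrically at $O(\sqrt{\theta^{-1}\log n})$. W.h.p.\ this changes nothing, and it does not increase the preceding parameters. Since $\|\mb F_a\|_F\le\beta$, Lemma~\ref{lem:basic}(a) bounds the summands by
\[
R\lesssim\sqrt{\theta^{-1}\log n}\,\big(\beta+\rho\sqrt{\theta^{-1}\log n}\big).
\]
Apply Lemma~\ref{lem:BvH}, and absorb the lower-order terms using $\theta^{-1/2}\le n^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Put $\mb D_{\mb H}=\sigma^2\mb Q^\T(\mb H\circ\mb H)\mb Q$, whose entries are $\ip{\mb Z_k^d}{\mb H\mb Z_l^d\mb H}$. With $\mb U_l=\mb H(\mb Z_l+\mb Z_l^d)\mb H$,
\[
(\mb K_{\mb H}-\mb D_{\mb H})_{kl}=\tfrac12\big(\ip{\mb Z_k^o}{\mb U_l}+\ip{\mb Z_l^o}{\mb U_k}\big).
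\]
The off-diagonal part of $(\ip{\mb Z_k^o}{\mb U_l})_{k,l}$ is four times the average, over $J\subset[N]$, of its restriction to $k\in J$ and $l\notin J$.

For fixed $J$, condition on the pairs outside $J$ and apply Lemma~\ref{lem:design}. Here $\alpha\lesssim\|\mc Z\|$, and Lemma~\ref{lem:basic}(c),(d) give $\beta\lesssim\sqrt{nN}$ and $\rho\lesssim\sqrt{\theta^{-1}N\log n}$. Since $\theta^{-3/2}\le n^{3/4}$, the term involving $\rho$ is $O(n\sqrt N)$. By Lemma~\ref{lem:avg}, w.h.p.
\begin{equation}\label{eq:self}
\|(\mb K_{\mb H}-\mb D_{\mb H})^o\|\lesssim\sqrt N\,(n+\|\mc Z\|).
\end{equation}

Lemma~\ref{lem:basic} and $\|\mb H\circ\mb H\|\le\|\mb H\|^2$ give $\|\mb D_{\mb H}\|\lesssim N/\theta$, $\|\mb D_{\mb H}^d\|\lesssim n/\theta$, and $\|\mb K_{\mb H}^d\|\lesssim n^2$. Taking $\mb H=\mb I$ yields
\[
\|\mc Z\|^2=\|\mb K_{\mb I}\|\lesssim n^2+N/\theta+\sqrt N\,(n+\|\mc Z\|).
\]
Solving this quadratic inequality gives the first claim. Substituting it into~\eqref{eq:self} and using $n\sqrt N\le\eps N/\theta$ gives the second.
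\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:feat}]
Part (b) follows from $\|\mc Z\|^2/(\sigma^2N)\lesssim\theta n^2/N+1\lesssim1/\theta$. The first bound in (c) is Lemma~\ref{lem:basic}(d), applied in the direction $\mb G\mb e_i$. For the second, $\|\mb V\|=1$ and Lemma~\ref{lem:basic}(c) give
\[
\sum_j\|\mc B(\mb e_j)\mb e_i\|^2\lesssim\frac1{\sigma^2N}\sum_l\|\mb Z_l\mb G\mb e_i\|^2\lesssim\theta n.
\]

For (d), let $\mb H=\mb G\mb P_\Omega\mb G$. Then $\|\mb P_\Omega\mb G(\mc Z\mb\alpha)\mb G\mb P_\Omega\|_F^2=\mb\alpha^\T\mb K_{\mb H}\mb\alpha$. By Lemma~\ref{lem:basic}(a) and~\eqref{eq:regime}, $\|\mb P_\Omega\mb G\mb s_l\|^2\lesssim\theta n$, and likewise for $\mb s_l'$. So $\|\mb K_{\mb H}^d\|\lesssim\theta^2n^2\le N$. Proposition~\ref{prop:kernel} gives $\|\mb K_{\mb H}^o\|\lesssim N/\theta$, and (d) follows.

For (a), since $\mb L$ is square, it suffices to bound $\|\mb L^\T\mb L-\mb I\|$. We distinguish two cases.

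\emph{Case 1: $\theta\le\eps^{1/4}$.} We have $\|\mb G\circ\mb G-\mb I\|\lesssim\eps$. By Proposition~\ref{prop:kernel}, $\mb K_{\mb G}^o/(\sigma^2N)$ is within $O(\eps^{1/8})$ of $\mb Q^\T\mb Q/N$. The latter matrix has $n$ eigenvalues $1+O(\eps)$, and its other eigenvalues vanish. Weyl's inequality then gives $\mb V^\T\mb Q^\T\mb Q\mb V/N=\mb I+O(\eps^{1/8})$.

Put $\mb g_a=\mb G\mb e_a$ and $R_{al}=\ip{\mb Z_l^o}{\mb g_a\mb g_a^\T}$. Then
\[
\mb L=(\mb G\circ\mb G)\frac{\mb Q\mb V}{\sqrt N}+\frac{\mb R\mb V}{\sigma\sqrt N}.
\]
The matrices $\mb U_a=\mb g_a\mb g_a^\T$ have $\alpha,\beta,\rho\lesssim1$, so Lemma~\ref{lem:design} gives $\|\mb R\|\lesssim\sqrt N+\theta^{-1}\log^3n$. The last term of $\mb L$ therefore has norm $O(\sqrt\theta+\log^3n/\sqrt{\theta N})=O(\eps^{1/8})$.

\emph{Case 2: $\theta>\eps^{1/4}$.} On symmetric matrices, $\mb Z_l$ has covariance operator $\mc C\mb E=\sigma^2\mb E^d+2\mb E^o$. By the Hanson--Wright inequality, its unit marginals have $\psi_1$ norm $O(1/\theta)$. Also $\max_l\|\mb Z_l\|_F\lesssim n/\theta$, except with probability $e^{-n}$. Lemma~\ref{lem:ALPT} gives
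\[
\|\mc Z\mc Z^*/N-\mc C\|\lesssim\theta^{-2}n/\sqrt N\le\eps^{1/4}.
\]
Moreover, $\|\mb K_{\mb G}^o-\mc Z^*\mc Z\|\lesssim\eps\|\mc Z\|^2+n^2\lesssim\eps^{1/4}N$. So the $n$ largest eigenvalues of $\mb K_{\mb G}^o/N$ are $\sigma^2+O(\eps^{1/4})$.

For a unit vector $\mb a$, set $\mb E=\mc Z\mb V\mb a/\sqrt N$. The eigenvalue estimate and the bound $\|\mc C^{-1/2}\mc Z\|^2/N\le1+O(\eps^{1/4})$ give
\[
\|\mb E^d\|_F^2+\|\mb E^o\|_F^2=\sigma^2+O(\eps^{1/4}),\qquad
\frac{\|\mb E^d\|_F^2}{\sigma^2}+\frac{\|\mb E^o\|_F^2}2\le1+O(\eps^{1/4}).
\]
Since $1/2-1/\sigma^2\ge\eta/2$, these imply $\|\mb E^o\|_F^2\lesssim\eps^{1/4}/\eta$. Now $\mb L\mb a=\diag(\mb G\mb E\mb G)/\sigma$ is within $O(\eps)$ of $\diag\mb E/\sigma$. Hence $\|\mb L\mb a\|^2=1+O(\eps^{1/4}/\eta)$, uniformly in $\mb a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:probe}]
In this proof $(\mb s_k,\mb s_k')$ are the probing pairs, with supports $\Omega_k,\Omega_k'$. The supports are independent of the training batch. So w.h.p.\ Proposition~\ref{prop:feat}(d) holds for all of them.

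Fix $i$, and call $k$ \emph{marked} if $\sqrt\theta\,(\mb s_k)_i\in[\frac12,1]\sqrt{\log n}$. This has probability at least $\theta n^{-1/4}$, and $\theta N\ge\sqrt n$. Thus w.h.p.\ we can form $n^{1/5}$ disjoint sets $\mc T$, each consisting of $m$ marked indices. Condition on the training batch and on the numbers $z_k=(\mb s_k)_i$, and put $\mb s_k^-=\mb s_k-z_k\mb e_i$.

For one such $\mc T$, let $\Lambda=\sum_{k\in\mc T}z_k^2$, which lies in the stated range. Let $\mb F=\sum_{k\in\mc T}(\mb s_k\mb s_k^\T-\mb s_k'\mb s_k'^\T)$, so that $c_j=\ip{\mc B(\mb e_j)}{\mb F}$. For symmetric $\mb B$,
\begin{equation}\label{eq:three}
\ip{\mb B}{\mb F}=\Lambda B_{ii}+2\sum_{k\in\mc T}z_k\ip{\mb B\mb e_i}{\mb s_k^-}+\sum_{k\in\mc T}\big((\mb s_k^-)^\T\mb B\mb s_k^--\mb s_k'^\T\mb B\mb s_k'\big).
\end{equation}

\emph{The $\ell^\infty$ bound.} We have $(\mb L\mb c)_j=\ip{\mb B}{\mb F}$ for $\mb B=\mc B(\mb L^\T\mb e_j)$. The diagonal of this matrix is $\mb L\mb L^\T\mb e_j$, so the first term of~\eqref{eq:three} is $\Lambda(\ind\{i=j\}+O(\delta))$.

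Given the supports, the second term is Gaussian. Since $i\in\Omega_k$, Proposition~\ref{prop:feat}(d) bounds its variance by $O(\Lambda/\theta)$. W.h.p.\ it is $O(\sqrt{\Lambda\theta^{-1}\log n})=O(\Lambda/\sqrt m)$.

Given the supports, the third term is a Gaussian quadratic form with $2m$ diagonal blocks, each of Frobenius norm $O(1/\theta)$. By the Hanson--Wright inequality, it is w.h.p.\ within $O(\theta^{-1}(\sqrt{m\log n}+\log n))$ of its conditional mean
\[
\theta^{-1}\sum_{k\in\mc T}\sum_a\big(\ind\{a\in\Omega_k\setminus\{i\}\}-\ind\{a\in\Omega_k'\}\big)B_{aa}.
\]
Since $\|\diag\mb B\|\lesssim1$, Hoeffding's inequality shows that this is w.h.p.\ $-mB_{ii}+O(\theta^{-1}\sqrt{m\log n})$. So the third term is also $O(\Lambda/\sqrt m)$. A union bound gives the $\ell^\infty$ estimate for all $j$ and all our sets $\mc T$.

\emph{The $\ell^2$ bound.} Take $\mb B=\mc B(\mb e_j)$ in~\eqref{eq:three}, square, take expectations, and sum over $j$. The first term contributes $\Lambda^2\|\mb L^\T\mb e_i\|^2\lesssim m^2n/\theta$. The second contributes $O(\Lambda\theta n)=O(mn\log n)$, by Proposition~\ref{prop:feat}(c). The third has mean $-mL_{ij}$ and variance
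\[
O\big(m(\|\mb B\|_F^2+\theta^{-1}\|\diag\mb B\|^2)\big)=O(m/\theta).
\]
Hence $\E\|\mb c\|^2\lesssim m^2n(\theta^{-1}+\log n)$. By Markov's inequality, each $\mc T$ satisfies the $\ell^2$ estimate with probability at least $1/2$. These events are conditionally independent, so w.h.p.\ one of them occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Condition on everything except the testing batch, and let $\mb B=\mc B(\mb c)$. Then $\ol{\mb\zeta}=\mb W\mb\zeta$ and $w=\mb\zeta^\T\mb B\mb\zeta$, where $\mb\zeta=(\mb s+\mathrm i\mb s')/\sqrt2$. The coordinates of $\mb\zeta$ are independent and symmetric, with
\[
\E\zeta_a^2=0,\quad\E|\zeta_a|^2=1,\quad\E\zeta_a^4=\gamma\doteq\frac{3(1-\theta)}{2\theta},\quad\E|\zeta_a|^4\lesssim\theta^{-1},\quad\E|\zeta_a|^6\lesssim\theta^{-2}.
\]
Consequently $\E[w\mb\zeta\mb\zeta^\T]=\gamma\mb B^d$.

For a unit vector $\mb a$, expand $w\ip{\mb a}{\mb\zeta}$ in cubic monomials. These are mutually orthogonal, by symmetry and $\E\zeta_a^2=0$. Separating the monomials with three, two, and one distinct indices gives
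\[
\E|w\ip{\mb a}{\mb\zeta}|^2\lesssim\|\mb B\|_F^2+\theta^{-1}\Big(\|\diag\mb B\|^2+\max_j\|\mb B\mb e_j\|^2\Big)+\theta^{-2}\|\diag\mb B\|_\infty^2.
\]
By Proposition~\ref{prop:feat}(b),(c), $\|\mb B\mb e_j\|^2\lesssim\min\{\theta^{-1},\log n\}\|\mb c\|^2$. With Proposition~\ref{prop:probe} and~\eqref{eq:regime}, the right side is at most a constant times
\[
\theta^{-1}\min\{\theta^{-1},\log n\}\,m^2n(\theta^{-1}+\log n)+\theta^{-2}\Lambda^2\lesssim m^2\theta^{-2}n\log n.
\]
We have $\|\mb\zeta\|^2\lesssim n$ w.h.p., and the complementary event contributes negligibly by Cauchy--Schwarz. Thus
\[
v\doteq\sup_{\|\mb a\|=1}\E\big[|w|^2\|\ol{\mb\zeta}\|^2|\ip{\mb a}{\ol{\mb\zeta}}|^2\big]\lesssim m^2\theta^{-2}n^2\log n.
\]

Each summand of $N\mb M$ has norm at most $n^2/\eps$, and the expectation of its square has norm at most $v$. Truncation changes its mean by at most $\eps v/n^2$ in norm, because the indicator of the discarded event is at most $\eps|w|\|\ol{\mb\zeta}\|^2/n^2$. The matrix Bernstein inequality gives, w.h.p.,
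\[
\|\mb M-\gamma\mb W\mb B^d\mb W^\T\|\lesssim\frac{\eps v}{n^2}+\sqrt{\frac{v\log n}N}+\frac{n^2\log n}{\eps N}\lesssim m^2\eps\,\theta^{-2}\log n.
\]
Since $\gamma\Lambda\gtrsim\eta m\theta^{-2}\log n$ and $\diag\mb B=\mb L\mb c$, we obtain
\[
\Big\|\frac{\mb M}{\gamma\Lambda}-\mb W\mb e_i\mb e_i^\T\mb W^\T\Big\|\lesssim\delta'\doteq\delta+m^{-1/2}+m\eps/\eta.
\]
So $\mb u$ is within $O(\delta')$ of $\pm\mb W\mb e_i/\|\mb W\mb e_i\|$. The hint equals $\sqrt\theta\,\mb A_0\mb r$ with $\mb r=\mb W^{-1}\mb u$, and $\|\mb r-r_i\mb e_i\|_\theta\le2\|\mb r-r_i\mb e_i\|\lesssim\delta'|r_i|$. It is good once $m$ is large and then $\eps$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}
If $\theta^2n\le\log n$, keep $\lceil C_\eta p_1\rceil$ columns and use the hints of Proposition~\ref{prop:sparse}. Otherwise keep $\max\{7N,\lceil C_\eta p_1\rceil\}$ columns and use the at most $N^m$ hints of Proposition~\ref{prop:dense}. Solve~\eqref{eq:LP} on the kept columns for each nonzero hint, and retain the solutions that pass the sparsity test of Lemma~\ref{lem:select}.

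By Lemmas~\ref{lem:round} and~\ref{lem:select}, the retained vectors represent exactly the $n$ directions $\mb A_0^{-\T}\mb e_i$. Place one from each direction in the rows of a matrix $\mb R$. Then $\mb R\mb A_0$ is a scaled permutation matrix, and $(\mb R^{-1},\mb R\mb Y)$ is the required factorization.
\end{proof}

\subsection{Proofs for Section~\ref{sec:expansion} and Theorem~\ref{thm:lower}}
\begin{proof}[Proof of Lemma~\ref{lem:coef}]
\emph{Degrees.} Setting $t_e=0$ for all $e\ni a$ makes $x_a$ independent of the other coordinates under $\E_{\mb t}$. Then $\nu_e=0$ for $e\ni a$, and the other $\nu_e$ are those of the model with $a$ deleted. By invertibility, setting $\nu_e=0$ for $e\ni a$ is the same restriction. Under it, $\Psi=0$ if $a\in\{1,2\}$. So vertices $1$ and $2$ belong to $\Gamma$, and $c_\Gamma$ can be computed in the model on the vertices of $\Gamma$ alone. The symmetry $x_a\mapsto-x_a$ shows that all degrees are even.

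Fix $a\notin\{1,2\}$, and give each monomial the weight equal to the degree of $a$ in it. By the restriction property and parity, $\nu_{ab}$ has weight at least one in $\mb t$ and $\nu_{aa}$ has weight at least two. The same holds for the inverse map. So having weight at least four means the same thing in both coordinate systems.

Modulo terms of weight at least four,
\[
\E_{x_a}\exp\Big(t_{aa}\xi_{aa}+x_a\sum_{b\ne a}t_{ab}x_b\Big)\equiv\exp\Big(\frac\theta2\Big(\sum_{b\ne a}t_{ab}x_b\Big)^2\Big).
\]
The exponent on the right is an affine function of the $\xi_e$ with $e\not\ni a$. To this order, integrating out $x_a$ therefore only shifts the parameters of the model with $a$ deleted. The relation between $\Psi$ and the $\nu_e$ in that model holds for all parameter values. Hence $\Psi\equiv\sum_{\Gamma\not\ni a}c_\Gamma\mb\nu^\Gamma$, and no term in which $a$ has degree two occurs.

\emph{Size.} Restrict to the $v\le r$ vertices of $\Gamma$. Give each its own rate $\theta_a$, allowed to range over $[0,1]\cup\{z\in\mathbb C:|z|\le1/v\}$. The law of $\mb x$ becomes a complex product measure of total variation at most $(1+2/v)^v\le e^2$. Now $\xi_{aa}=x_a^2-\theta_a$, $\omega_{ab}=\theta_a\theta_b$, and $\omega_{aa}=\theta_a(3-\theta_a)$.

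Write $\mc E=e^{\ip{\mb t}{\mb\xi}}$. Let $\E^A$ denote the integral with the coordinates in $A$ made standard normal, and $\E^{a\to0}$ the integral with $x_a$ set to zero. The factors $\theta_a$ cancel in the definition of $\mb\nu$:
\[
\nu_{ab}=\frac{\E^{\{a,b\}}[x_ax_b\mc E]}{\E\mc E},\qquad
\nu_{aa}=\frac{\E^{\{a\}}[\xi_{aa}\mc E]-(1-\theta_a)\E^{a\to0}[\mc E]}{(3-\theta_a)\E\mc E}.
\]
Thus $c_\Gamma$ is a polynomial in the $\theta_a$ and the $(3-\theta_a)^{-1}$.

For $\|\mb t\|_\infty\le\varrho\doteq c/v^2$ we have $|\ip{\mb t}{\mb\xi}|\le c(\|\mb x\|^2/v+1)$. For a small absolute $c$, it follows that $|\E\mc E-1|\le1/2$, and that $\Psi$ and all $\nu_e$ are holomorphic and $O(1)$ on this polydisc. The map $\mb\nu(\mb t)-\mb t$ vanishes to second order at the origin. By Cauchy's estimates, it is a $\frac12$-contraction in $\ell^\infty$ on a polydisc of radius $c'\varrho^2$. So the inverse map is holomorphic on the polydisc of radius $c'\varrho^2/2$. Cauchy's estimates applied to $\Psi$ as a function of $\mb\nu$ now give $|c_\Gamma|\le(Cv^4)^r$, uniformly in the rates.

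If $\theta_a=0$, then $x_a=0$. In that case $\Psi$ and the $\nu_e$ with $e\not\ni a$ do not involve the $t_e$ with $e\ni a$. So $\Psi$ is a series in those $\nu_e$ alone, and $c_\Gamma=0$. For $\theta\le1/v$, the Schwarz lemma in each $\theta_a$ yields
\[
|c_\Gamma|\le(Cv^4)^r(v\theta)^v.
\]
For $\theta>1/v$ this follows directly from the uniform bound. Since $v\le r$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Averaging $f(\mb A_0\mb X_0)$ over $\mb A_0$ preserves $\E[f\tau]$ and does not increase $\E f^2$. The average is an orthogonally invariant polynomial in the columns of $\mb X_0$. By the first fundamental theorem of invariant theory, it is a polynomial in their inner products. So we may assume $f=F(\mb\Xi)$, where $\mb\Xi=\sum_i\mb\xi(\mb x^i)$ and $\deg F\le D$.

For polynomials $\psi_j$ and distinct rows $i_1,\dots,i_r$,
\begin{equation}\label{eq:op}
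\E\Big[F(\mb\Xi)\prod_j\psi_j(\mb x^{i_j})\Big]=\E\Big[\Big(\prod_j\E_{\mb t}[\psi_j]\Big)\Big|_{\mb t=\nabla}F(\mb\Xi)\Big].
\end{equation}
Indeed, independence of the rows gives this for the formal series $F=e^{\ip{\mb t}{\mb\Xi}}$, and we compare coefficients.

For $\Gamma$ with edges $e_1,\dots,e_r$, put $b_\Gamma=\E[(\mb\nu(\nabla)^\Gamma F)(\mb\Xi)]$. This vanishes for $r>D$. By~\eqref{eq:op},
\[
\E[f\tau]=n\sum_{\Gamma:\,r\le D}c_\Gamma b_\Gamma,\qquad\E\Big[f\prod_j\xi_{e_j}(\mb x^{i_j})\Big]=\mb\omega^\Gamma b_\Gamma.
\]
Products belonging to different assignments of edges to distinct rows are orthogonal. Each $\Gamma$ gives $n(n-1)\cdots(n-r+1)/\Gamma!\ge(n/2)^r/r!$ such products, each with second moment $\mb\omega^\Gamma\ge\theta^{2r}$. Writing $\rho=\theta^2n$, Bessel's inequality gives
\[
\E f^2\ge\sum_{\Gamma:\,r\le D}\frac{(\rho/2)^r}{r!}\,b_\Gamma^2.
\]
Since $\E\tau^2\ge n\theta^2$, the Cauchy--Schwarz inequality yields
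\[
\frac{(\E[f\tau])^2}{\E f^2\,\E\tau^2}\le\frac n{\theta^2}\sum_{\Gamma:\,r\le D}c_\Gamma^2\,r!\,(2/\rho)^r.
\]

By Lemma~\ref{lem:coef}, a contributing graph with $k$ vertices other than $1$ and $2$ has $r=2k+2+j$ edges, for some $j\ge0$. There are at most $p^kD^{2r}$ such graphs. For an absolute constant $C_1$, the right side is therefore at most
\[
\sum_{k,j\ge0}D^{C_1r}(\theta^2p)^k\rho^{1-r}
=\frac{D^{2C_1}}\rho\sum_{k,j\ge0}\Big(\frac{D^{2C_1}p}{\theta^2n^2}\Big)^k\Big(\frac{D^{C_1}}\rho\Big)^j.
\]
For large $C$, both ratios are at most $1/2$, and the expression is at most $4D^{2C_1}/\rho\le D^C/\rho$.
\end{proof}

\appendix[Technical Tools and Basic Facts]
We use the scalar Chernoff, Hoeffding, and Bernstein inequalities, symmetrization, and contraction in their usual forms~\cite{BLM}. We also use the following bounds, stated at failure probability $n^{-K}$ and for dimensions at most $n^3$.
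\begin{itemize}
\item \emph{Talagrand}~\cite{BLM}. For a separable class of functions bounded by $b$, with variances at most $s^2$, the supremum $Z$ of the absolute centered sums over $p$ i.i.d.\ samples obeys $Z\lesssim\E Z+s\sqrt{p\log n}+b\log n$.
\item \emph{Hanson--Wright}~\cite{RV}. If $\mb g$ has independent centered coordinates with $\psi_2$ norms at most $b$, then $|\mb g^\T\mb F\mb g-\E\mb g^\T\mb F\mb g|\lesssim b^2(\|\mb F\|_F\sqrt u+\|\mb F\|u)$ with probability at least $1-2e^{-u}$. We take $u$ of order $\log n$, except when bounding $\psi_1$ norms.
\item \emph{Matrix Bernstein and Gaussian series}~\cite{Tro}. Let $\mb T$ be a sum of independent centered matrices, and put $s^2=\max\{\|\E\mb T\mb T^\T\|,\|\E\mb T^\T\mb T\|\}$. If the summands have norm at most $R$, then $\|\mb T\|\lesssim s\sqrt{\log n}+R\log n$. If they are Gaussian multiples of fixed matrices, then $\|\mb T\|\lesssim s\sqrt{\log n}$.
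\end{itemize}

\begin{lemma}[{\cite[Corollary 2.7]{BvH} and \cite[Corollary 2.2]{BBvH}}]\label{lem:BvH}
Let $\mb T$ be a sum of independent centered real matrices, each of norm at most $R$, with dimensions at most $n^3$. Let $s$ be as above, and let $v^2=\sup_{\|\mb F\|_F=1}\E\ip{\mb F}{\mb T}^2$. Then w.h.p.
\[
\|\mb T\|\lesssim s+v\log^{3/2}n+R\log^2n.
\]
\end{lemma}
Applied to the self-adjoint dilation, the cited results give the bound
\[
O\big(s+\sqrt{sv}\log^{3/4}n+v\sqrt{\log n}+R^{1/3}s^{2/3}\log^{2/3}n+R\log n\big),
\]
and the stated form follows by Young's inequality.

\begin{lemma}[{\cite[Theorem 1]{ALPT}}]\label{lem:ALPT}
Let $\mb z_1,\dots,\mb z_N\in\R^d$ be i.i.d., with $N\ge d$, and let $b\ge1$. Suppose that all unit marginals have $\psi_1$ norm at most $b$, and that $\max_l\|\mb z_l\|\le b\sqrt d$ with probability at least $1-e^{-\sqrt d}$. Then, with probability at least $1-2e^{-c\sqrt d}$,
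\[
\Big\|\frac1N\sum_l\mb z_l\mb z_l^\T-\E\mb z_1\mb z_1^\T\Big\|\lesssim b^2\sqrt{d/N}.
\]
\end{lemma}

\begin{lemma}[Averaging]\label{lem:avg}
Let $t>0$ and $T_j\ge0$ be random variables. Suppose that each $T_j$ is at most $t$ w.h.p., and that $\E(T_j/t)^2\le n^{O(1)}$, uniformly in $j$. Then any fixed convex combination of the $T_j$ is at most $2t$ w.h.p.
\end{lemma}
\begin{proof}
Cauchy--Schwarz gives $\E[(T_j/t)\ind\{T_j>t\}]\le n^{O(1)-K/2}$. Average over $j$ and apply Markov's inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{SWW} D. Spielman, H. Wang, and J. Wright, ``Exact recovery of sparsely-used dictionaries,'' COLT, 2012. arXiv:1206.5882.
\bibitem{Ada} R. Adamczak, ``A note on the sample complexity of the Er-SpUD algorithm by Spielman, Wang and Wright for exact recovery of sparsely used dictionaries,'' arXiv:1601.02049.
\bibitem{BN} J. B{\l}asiok and J. Nelson, ``An improved analysis of the ER-SpUD dictionary learning algorithm,'' arXiv:1602.05719.
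\bibitem{SQW1} J. Sun, Q. Qu, and J. Wright, ``Complete dictionary recovery over the sphere I: Overview and the geometric picture,'' arXiv:1511.03607.
\bibitem{BJS} Y. Bai, Q. Jiang, and J. Sun, ``Subgradient descent learns orthogonal dictionaries,'' arXiv:1810.10702.
\bibitem{SS} T. Schramm and D. Steurer, ``Fast and robust tensor decomposition with applications to dictionary learning,'' arXiv:1706.08672.
\bibitem{AY} A. Auddy and M. Yuan, ``Large-dimensional independent component analysis: Statistical optimality and computational tractability,'' \emph{Ann. Statist.}, vol. 53, pp. 477--505, 2025.
\bibitem{BKS} B. Barak, J. Kelner, and D. Steurer, ``Rounding sum-of-squares relaxations,'' arXiv:1312.6652.
\bibitem{SQW2} J. Sun, Q. Qu, and J. Wright, ``Complete dictionary recovery over the sphere II: Recovery by Riemannian trust-region method,'' arXiv:1511.04777.
\bibitem{Zhai} Y. Zhai, Z. Yang, Z. Liao, J. Wright, and Y. Ma, ``Complete dictionary learning via $\ell^4$-norm maximization over the orthogonal group,'' arXiv:1906.02435.
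\bibitem{Shen} Y. Shen, Y. Xue, J. Zhang, K. Letaief, and V. Lau, ``Complete dictionary learning via $\ell_p$-norm maximization,'' arXiv:2002.10043.
\bibitem{VX} S. Vempala and Y. Xiao, ``Max vs min: Tensor decomposition and ICA with nearly linear sample complexity,'' arXiv:1412.2954.
\bibitem{MW} C. Mao and A. Wein, ``Optimal spectral recovery of a planted vector in a subspace,'' arXiv:2105.15081.
\bibitem{HSSS} S. Hopkins, T. Schramm, J. Shi, and D. Steurer, ``Fast spectral algorithms from sum-of-squares proofs: Tensor decomposition and planted sparse vectors,'' arXiv:1512.02337.
\bibitem{NW} A. Novikov and S. White, ``Dictionary learning for the almost-linear sparsity regime,'' arXiv:2210.10855.
\bibitem{Min} S. Minsker, ``Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries,'' \emph{Ann. Statist.}, vol. 46, 2018.
\bibitem{SW} T. Schramm and A. Wein, ``Computational barriers to estimation from low-degree polynomials,'' \emph{Ann. Statist.}, vol. 50, 2022.
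\bibitem{SoW} Y. Sohn and A. Wein, ``Sharp phase transitions in estimation with low-degree polynomials,'' STOC, 2025.
\bibitem{GY} A. Georges and J. Yedidia, ``How to expand around mean-field theory using high-temperature expansions,'' \emph{J. Phys. A}, vol. 24, 1991.
\bibitem{ZSWB} I. Zadik, M. J. Song, A. Wein, and J. Bruna, ``Lattice-based methods surpass sum-of-squares in clustering,'' COLT, 2022.
\bibitem{JV} H. Jia and A. Vijayaraghavan, ``Low-degree method fails to predict robust subspace recovery,'' arXiv:2603.02594.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{RV} M. Rudelson and R. Vershynin, ``Hanson--Wright inequality and sub-Gaussian concentration,'' \emph{Electron. Commun. Probab.}, vol. 18, 2013.
\bibitem{Tro} J. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol. 12, 2012.
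\bibitem{BvH} T. Brailovskaya and R. van Handel, ``Universality and sharp matrix concentration inequalities,'' \emph{Geom. Funct. Anal.}, vol. 34, 2024. arXiv:2201.05142.
\bibitem{BBvH} A. Bandeira, M. Boedihardjo, and R. van Handel, ``Matrix concentration inequalities and free probability,'' \emph{Invent. Math.}, vol. 234, 2023.
\bibitem{ALPT} R. Adamczak, A. Litvak, A. Pajor, and N. Tomczak-Jaegermann, ``Sharp bounds on the rate of convergence of the empirical covariance matrix,'' \emph{C. R. Math.}, vol. 349, 2011. arXiv:1012.0294.
\end{thebibliography}
\end{document}
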